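\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tors}{\mathrm{tors}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
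\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title{Injective specialisation of torsion line bundles\\ to ideal classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a smooth projective variety over $\Q$. Gillibert and Levin specialised the torsion of $\Pic(V)$ to class groups of number fields of degree $d$, with a loss at least equal to the unit rank. We remove this loss in all but finitely many degrees. For a prescribed map from $V$ to affine space, of any degree $d\geq 2$, we remove it over suitable base fields of every sufficiently large degree.
\end{abstract}

\section{Introduction}

This paper is about the kernel of the map that sends a line bundle on a variety to an ideal class of a number field. Let $V$ be a smooth projective variety of dimension $l\geq 1$ over $\Q$, and let $\V$ be a smooth projective model of $V$ over $\Z_S=\Z[S^{-1}]$, where $S$ is a finite set of primes. A point $P\in V(K)$ over a number field $K$ defines a homomorphism
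$$
P^*:\Pic(V)=\Pic(\V)\longrightarrow \Cl(\OO_{K,S}).
$$
Given $m>1$ and a generically finite rational map $V\dashrightarrow\A^l$ of degree $d\geq 2$, Gillibert and Levin \cite[Theorems 1.1 and 2.4]{GL} found infinitely many fields $K$ of degree $d$, with points $P\in V(K)$, such that
\begin{equation}
\label{GLbound}
\rk_m P^*\bigl(\Pic(V)[m]\bigr)\geq \rk_m\Pic(V)[m]-\bigl(\rk\OO_{K,S}^\times-\#S\bigr).
\end{equation}
Here $\rk_m A$ is the largest $r$ for which $(\Z/m)^r$ embeds in $A$. The term subtracted is at least $\lfloor (d-1)/2\rfloor$. So it can vanish only for imaginary quadratic fields, and \eqref{GLbound} says nothing once $d>2\rk_m\Pic(V)[m]$.

This term is singled out in \cite{BG} and in the survey \cite{GLsurvey} as the drawback of the method. Developing an idea of Mestre \cite{Mes}, Bilu and Gillibert \cite{BG} obtained a lower bound for $\rk_m\Cl(K)$ that is free of it. Their bound counts the copies of $\mu_m$ in a Jacobian, and it does not concern the map $P^*$. For hyperelliptic curves, line bundles of infinite order have been specialised to quadratic fields or orders by Soleng \cite{Sol} (in genus one), Gillibert \cite{Gil} and Dallaporta \cite{Dal}.

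We prove that the term can be deleted from \eqref{GLbound} for all but finitely many $d$. Let $\ind(V)$ be the greatest common divisor of the degrees of the closed points of $V$. It divides the degree of every generically finite rational map $V\dashrightarrow\A^l$.

\begin{thm}
\label{introA}
For every sufficiently large multiple $d$ of $\ind(V)$, there are infinitely many number fields $K$ of degree $d$ with a point $P\in V(K)$ such that $K=\Q(P)$ and
$$
P^*:\Pic(V)_{\tors}\longrightarrow\Cl(\OO_{K,S})
$$
is injective. In particular $\rk_m P^*(\Pic(V)[m])=\rk_m\Pic(V)[m]$ for all $m>1$.
\end{thm}

The remaining degrees can be treated after a change of the base field, and then the map may be prescribed.

\begin{thm}
\label{introB}
Let $\phi:V\dashrightarrow\A^l$ be any generically finite rational map of degree $d\geq 2$. For every sufficiently large $n$, infinitely many number fields $k$ of degree $n$ have the following property. There are infinitely many extensions $K=k(P)$ of degree $d$ of $k$, with $P\in V(K)$ and $\phi(P)\in\A^l(k)$, such that $P^*$ is injective on $\Pic(V)_{\tors}$.
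\end{thm}

We prove more than is stated. In both theorems, the kernel of $P^*$ on the whole of $\Pic(V)$ can be placed inside any given subgroup of finite index. The points of Theorem~\ref{introA} are almost all the integral fibres of a single map $V\dashrightarrow\A^l$, with an exceptional set of the same size as in \cite[Theorem~2.4]{GL}. No relation between $d$ and the order of the torsion is needed: if $V(\Q)\neq\emptyset$, then $d$ may be any large prime.

We do not know whether one can always take $k=\Q$ in Theorem~\ref{introB}; see \S\ref{remaining}. We also give no general estimate for the threshold in Theorem~\ref{introA}. For the modular curves $X_0(p)$, we show that every degree larger than the genus works.

Here is the idea of the proofs. The loss in \eqref{GLbound} occurs because a specialised Kummer class might be a unit. We show instead that $P^*L$ is nontrivial by evaluating an unramified character on it. The character is obtained by specialising an abelian torsor at the same point $P$. On a curve, a reciprocity law describes how this value changes as $P$ moves in a pencil. Combined with Bogomolov's theorem on homotheties, it yields a few points, of uncontrolled degree, that detect the line bundles we want. We extend their characters to a torsor on an affine open subset of $V$, and add points at which this torsor is trivial. This gives a zero-cycle of any large degree, which we deform into a closed point by a congruence that preserves the values of the character. For Theorem~\ref{introB} we also smooth a comb, so as to put a good fibre of $\phi$ on a rational curve above which the torsor is \'etale.

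Section~2 contains these arguments. Section~3 gives applications to curves and to arithmetic varieties, and describes what is left open.

\section{Specialisation of abelian torsors}

\subsection{Notation and definitions}

Varieties are geometrically integral, a curve is a smooth projective variety of dimension one, and cohomology is \'etale. We keep $V$, $l$, $S$ and $\V$ as above, and put $\Lambda=\Pic(V)=\Pic(\V)$; see \cite[Lemma~2.7]{GL} for this equality. The group $\Lambda$ is finitely generated, by the Mordell--Weil and N\'eron--Severi theorems. We write $v\in S_\infty$ when $v$ is a place of a number field that is archimedean or lies above $S$.

Let $G$ be a finite abelian group and $K$ a number field. We view $\psi\in H^1(K,G)$ as a $G$-valued character of the id\`ele class group, with local components $\psi_w:K_w^\times\to G$. Restriction is then composition with the norm, and corestriction is composition with the inclusion of id\`eles. We call $\psi$ \emph{admissible at $w$} if $\psi_w$ is trivial for $w\in S_\infty$, and unramified for $w\notin S_\infty$. A character admissible at all places is called \emph{admissible}; it is the same thing as a homomorphism $\Cl(\OO_{K,S})\to G$. Restriction and corestriction preserve admissibility.

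Let $X$ be a quasi-projective variety over a number field $k$, with a morphism $\pi:X\to V_k$ and a class $\chi\in H^1(X,G)$. For a point $P$ of $X$, we write $\chi(P)$ for the fibre of $\chi$ and $P^*$ for $\pi(P)^*$. An effective zero-cycle $D=\sum n_PP$ is \emph{admissible at a place $v$ of $k$} if, for each $P$ in its support, $\chi(P)$ is admissible at all places above $v$. If $D$ is admissible everywhere, its \emph{symbol} is
$$
\sigma(D)=\sum_P n_P\,\chi(P)\circ P^*\in\Hom(\Lambda,G).
$$
The use of the symbol is that, for an admissible closed point $P$,
\begin{equation}
\label{kernel}
\ker P^*\subseteq\ker\sigma(P).
\end{equation}
Extending the field of a point multiplies $\chi(P)\circ P^*$ by the degree of the extension. Hence a base change $k'/k$ multiplies $\sigma(D)$ by $[k':k]$. For the same reason, if the push-forward to $X$ of an effective zero-cycle on $X_{k'}$ is admissible, then that cycle is admissible and has the same symbol.

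The symbol is a sum of local terms. Let $L\in\Lambda$, and let $e$ be a rational section of $\pi^*L$ that is invertible along $D$. Let $v\notin S_\infty$, let $F/k_v$ be finite, and let $x\in X(F)$ be a point at which $e$ is invertible. Since $\pi(x)$ extends to an $\OO_F$-point of $\V$, the line $\pi(x)^*L$ contains a canonical lattice. This defines an integer $\ord_Fe(x)$, which is locally constant in $x$. If $D$ is admissible at $v$ and $D\otimes k_v=\sum n_xx$, we put
$$
\sigma_v(D,e)=\sum_x n_x\cdot\ord_{k_v(x)}e(x)\cdot\chi(x)(\Frob),
$$
where $\Frob$ is the Frobenius of $k_v(x)$. We put $\sigma_v(D,e)=0$ for $v\in S_\infty$. As $P^*L$ is the class of the divisor of $e(P)$, every admissible $D$ satisfies
\begin{equation}
\label{localsum}
\sigma(D)(L)=\sum_v\sigma_v(D,e).
\end{equation}

Finally, if $X=C$ is a curve and $A=\sum n_iA_i$ is a divisor on $C$, we set
$$
\chi(A)=\sum_i n_i\cores_{k(A_i)/k}\chi(A_i)\in H^1(k,G).
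$$
This depends only on the class of $A$. Indeed, for a finite map $f:C\to\PP^1$, the classes $\chi(f^*0)$ and $\chi(f^*\infty)$ are fibres of the trace $f_*\chi\in H^1(\PP^1_k,G)=H^1(k,G)$.

\subsection{Hilbert's Irreducibility Theorem}

Fibres of a generically finite rational map are taken above a dense open set over which the map restricts to a finite \'etale cover. For $t\in\Z^j$ we put $|t|=\max|t_i|$. We use Cohen's quantitative form of Hilbert's theorem \cite{Coh}, \cite[Chapters 9 and 13]{Ser}.

\begin{thm}
\label{HIT}
Let $k\subseteq k'$ be number fields, $X$ a variety of dimension $j$ over $k$, and $\phi:X\dashrightarrow\A^j_k$ a generically finite rational map of degree $d$. With $O(B^{j-1/2}\log B)$ exceptions, or $O(\sqrt B)$ if $j=1$, the fibre of $\phi$ at a point $t\in\Z^j$ with $|t|\leq B$ is a closed point of degree $d$ whose residue field is linearly disjoint from $k'$ over $k$.
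\end{thm}

Since $k'$ is arbitrary, for $d\geq 2$ any set of $t$ of positive density gives infinitely many non-isomorphic residue fields.

\subsection{Variation of the symbol}

The admissibility assertion in our first lemma is a variant of the local lemma of \cite[\S2]{BG}.

\begin{lem}
\label{local}
Let $D$ be an effective zero-cycle of degree $n$ on $X$, admissible at $v$, and let $e$ be as above. If an effective zero-cycle $D'$ of degree $n$ is close enough to $D$ in $(\Sym^nX)(k_v)$, then $D'$ is admissible at $v$ and $\sigma_v(D',e)=\sigma_v(D,e)$.
\end{lem}

\begin{proof}
Let $\Omega/k_v$ be a finite Galois extension containing all extensions of degree at most $n$. The geometric points of $D$ and $D'$ lie in $X(\Omega)$. Choose disjoint neighbourhoods $\mathcal N_\xi\subseteq X(\Omega)$ of the geometric points $\xi$ of $D$, compatibly with the Galois action. Take them so small that, whenever $k_v(\xi)\subseteq F\subseteq\Omega$, the fibre of $\chi$ is constant on $\mathcal N_\xi\cap X(F)$, and so is $\ord_Fe$ if $v\notin S_\infty$. The map $X(\Omega)^n\to(\Sym^nX)(\Omega)$ is proper, because it comes from a finite morphism. So for $D'$ close to $D$, the two cycles have the same number of points in each $\mathcal N_\xi$, counted with multiplicity.

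An automorphism fixing a point $\xi'\in\mathcal N_\xi$ fixes $\xi$. Thus $k_v(\xi')\supseteq k_v(\xi)$, and $\chi(\xi')$ is the restriction of $\chi(\xi)$. This proves admissibility, and attaches to each closed point $x'$ of $D'\otimes k_v$ a closed point $x$ of $D\otimes k_v$. Suppose $v\notin S_\infty$. In passing from $x$ to $x'$, the order of $e$ is multiplied by the ramification index, and the value of $\chi$ on Frobenius by the residue degree. Their product is therefore multiplied by $[k_v(x'):k_v(x)]$. Counting geometric points gives $\sum_{x'\mapsto x}n_{x'}[k_v(x'):k_v(x)]=n_x$, and the lemma follows.
\end{proof}

The next statement is an explicit instance of the reciprocity that underlies class field theory for arithmetic surfaces \cite{KS}. For $b\in k$, let $\mathfrak d_b=\prod_{\mathfrak p}\mathfrak p^{\max(0,-\ord_{\mathfrak p}b)}$ be its denominator ideal.

\begin{prop}
\label{reciprocity}
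Suppose that $X=C$ is a curve. Let $\phi:C\to\PP^1$ be finite, put $D_b=\phi^*b$, and assume that $D_0$ is admissible. Let $L\in\Lambda$. There is a finite set $T$ of places of $k$, outside which $\chi(\pi^*L)$ is unramified, with the following property. If $b\in k$ is small enough at the finite and real places of $T$, then $D_b$ is admissible and
$$
\sigma(D_b)(L)=\sigma(D_0)(L)+\chi(\pi^*L)(\mathfrak d_b).
$$
\end{prop}

\begin{proof}
Choose a rational section $e$ of $\pi^*L$ whose divisor $A=\sum n_iA_i$ avoids $D_0$ and $D_\infty$, and put $\alpha_i=\phi(A_i)\in k(A_i)^\times$. Take $T$ containing $S_\infty$ and some finite place, and so large that the following hold over $\OO_{k,T}$:
\begin{itemize}
\item $C$ has a smooth projective model $\mathcal C$ to which $\pi$ and $\chi$ extend, and $\phi$ extends to a finite morphism $\mathcal C\to\PP^1$;
\item the divisor of $e$ on $\mathcal C$ is the closure $\overline A$ of $A$, and every $\alpha_i$ is a unit.
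\end{itemize}
Every $D_b$ is then admissible outside $T$. For small $b$, it avoids $A$ and is admissible at $T$ by Lemma~\ref{local}; complex places impose no condition. Put
$$
\theta_v(b)=\sum_in_i\sum_{w\mid v}\chi(A_i)_w(\alpha_i-b),
$$
where $w$ runs over places of $k(A_i)$. Artin reciprocity gives $\sum_v\theta_v(b)=0$.

Let $v\notin T$. For a closed point $P$ of $C$ and a divisor $\mathcal E$ on $\mathcal C$ not containing $P$, we have
$$
\sum_{w\mid v}\ord_w(P^*\mathcal E)\,\chi(P)(\Frob_w)=\sum_z i_z(\overline P,\mathcal E)\,\chi(\Frob_z),
$$
where $z$ runs over the closed points of $\mathcal C$ above $v$ and $i_z$ is the intersection multiplicity. This holds because, if $f_w$ is the degree of the residue field of $w$ over that of its image $z$, then $\chi(P)(\Frob_w)=f_w\chi(\Frob_z)$ and $i_z(\overline P,\mathcal E)=\sum_{w\mapsto z}f_w\ord_w(P^*\mathcal E)$. Since $i_z$ is symmetric, we obtain
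$$
\sigma_v(D_b,e)=\sum_z i_z(\overline{D_b},\overline A)\,\chi(\Frob_z)
=\sum_in_i\sum_{w\mid v}\ord_w(A_i^*\overline{D_b})\,\chi(A_i)(\Frob_w).
$$
If $\ord_vb\geq 0$, then $\phi-b$ is an equation of $\overline{D_b}$ near $\overline A$ above $v$, so $\sigma_v(D_b,e)=\theta_v(b)$. If $\ord_vb<0$, the two divisors do not meet above $v$. In that case $\sigma_v(D_b,e)=0$, whereas $\theta_v(b)=\chi(A)_v(b)$ because $(\alpha_i-b)/b$ is a unit. Summing over all $v$ and using \eqref{localsum}, we find
$$
\sigma(D_b)(L)=\sum_{v\in T}\bigl(\sigma_v(D_b,e)-\theta_v(b)\bigr)+\chi(A)(\mathfrak d_b).
$$
In the sum over $T$, the complex terms vanish. The others are constant near $b=0$, by Lemma~\ref{local} and because $\alpha_i\neq 0$. Setting $b=0$ shows that this sum is $\sigma(D_0)(L)$.
\end{proof}

For integral points of an affine variety, the symbol is periodic.

\begin{prop}
\label{periodic}
Let $U\subseteq V$ be a dense affine open set on which every $L\in\Lambda$ is trivial, and let $\chi\in H^1(U,G)$ vanish at all points of $U(\mathbb R)$. Let $f:\A^j\to\Sym^nU$ be a morphism over $\Q$ such that $f(0)$ is admissible. Then there is an integer $N\geq 1$ such that, for all $t\in N\Z^j$, the cycle $f(t)$ is admissible and $\sigma(f(t))=\sigma(f(0))$.
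\end{prop}

\begin{proof}
Choose trivialisations $e$ on $U$ of finitely many generators of $\Lambda$. For a large finite set of primes $T\supseteq S$, the class $\chi$ and these trivialisations extend to an affine open set $\mathcal U\subseteq\V_{\Z_T}$ with generic fibre $U$. Fix generators of the $\Z_T$-algebra $\OO(\mathcal U)$. The coefficients of their characteristic polynomials on $f(t)$ are polynomials in $t$, and we enlarge $T$ so that they lie in $\Z_T[t]$. For $t\in\Z^j$, every point of $f(t)$ is then a $T$-integral point of $\mathcal U$. Hence $f(t)$ is admissible at each prime $v\notin T$, and $\sigma_v(f(t),e)=0$. It is admissible at infinity by the hypothesis on $\chi$. Lemma~\ref{local}, applied at the primes of $T$, gives $N$.
\end{proof}

\subsection{Symbols with small kernel}

We use Bogomolov's theorem \cite{Bog}: for an abelian variety $J$ over a number field and a prime $p$, the image of the Galois group in $\Aut(T_pJ)$ contains an open subgroup of the homotheties $\Z_p^\times$. The way homotheties enter the next lemma is familiar from Sah's lemma in the Kummer theory of abelian varieties.

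\begin{lem}
\label{kummer}
Let $J$ be a Jacobian over a number field $k_0$, and let $m>1$. There is a power $M>2$ of $m$ such that, with $k_1=k_0(J[M],\mu_M)$:
\begin{enumerate}
\item[$(i)$] $J(k_0)\cap MJ(k_1)\subseteq mJ(k_0)$;
\item[$(ii)$] some $\tau\in\Gal(\overline\Q/k_1)$ acts on $J[M^2]$ as multiplication by $1+M$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $J\neq0$, so that $k_1=k_0(J[M])$ by the Weil pairing. For $p\mid m$, the image of $\Gal(\overline\Q/k_0(J[m]))$ in $\Aut(T_pJ)$ is a pro-$p$ group. Its image in $\prod_{p\mid m}\Aut(T_pJ)$ is therefore the product of these images. So there is a power $c>1$ of $m$ such that every integer congruent to $1$ modulo $c$ acts on the $m$-power torsion of $J$ like some element of $\Gal(\overline\Q/k_0)$. Take $M=c^3$. Then $(ii)$ is clear.

Let $x\in J(k_0)$, and suppose that $x=My$ with $y\in J(k_1)$. The element $\gamma\in\Gal(k_1/k_0)$ acting as $1+c$ is central. Put $z=\gamma y-y\in J[M]$. For every $g\in\Gal(k_1/k_0)$ we have $gz-z=(\gamma-1)(gy-y)=c(gy-y)$. Hence $x'=cy-z$ lies in $J(k_0)$, and $Mx'=cx$. Thus $x''=x-c^2x'$ is killed by $c$.

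Choose $y'$ with $cy'=x'$, and put $y''=y-y'$. Then $My''=x''$, so $y''\in J[c^4]$. Let $\gamma_1\in\Gal(\overline\Q/k_0)$ act as $1+c^2$. It fixes $\gamma_1y'-y'\in J[c]$, so $\gamma_1^c$ fixes $y'$. Since $(1+c^2)^c\equiv 1+M\pmod{c^4}$, the element $\gamma_1^c$ fixes $k_1$, hence $y$, hence $y''$. But it sends $y''$ to $y''+x''$. Therefore $x''=0$, and $x=c^2x'\in mJ(k_0)$.
\end{proof}

\begin{prop}
\label{curves}
Let $C$ be a curve over $\Q$, with a morphism $\pi:C\to V$ and a finite morphism $\phi:C\to\PP^1$. Let $H_C\subseteq\Pic(C)$ have finite index. There exist an integer $M>2$, a number field $k\supseteq\mu_M$, a finite free $\Z/M$-module $G$, a class $\chi\in H^1(C_k,G)$ and a subgroup $R\subseteq\Hom(\Pic(C),G)$ such that:
\begin{enumerate}
\item[$(i)$] $\bigcap_{r\in R}\ker r\subseteq H_C$;
\item[$(ii)$] some $r\in R$ is injective on $\Pic(C)_{\tors}$;
\item[$(iii)$] for each $r\in R$, there are $b_0\in k$ and $N\geq1$ such that $D_b=\phi^*b$ is admissible, with symbol $r\circ\pi^*$, for all $b\in b_0+N\OO_k$.
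\end{enumerate}
\end{prop}

\begin{proof}
Let $J$ be the Jacobian of $C$, and choose a point $x_0\in C(k_0)$ over a number field $k_0$. The group $\Pic(C_{k_0})=\Z x_0\oplus J(k_0)$ is finitely generated and contains $\Pic(C)$. So there is an $m>1$ that kills $\Pic(C)_{\tors}$ and satisfies $\Pic(C)\cap m\Pic(C_{k_0})\subseteq H_C$. Take $M$, $k_1$ and $\tau$ from Lemma~\ref{kummer}, and a character $\kappa\in H^1(k_1,\Z/M)$ of order $M$.

Let $G=J[M]\times\Z/M$. Define $\chi\in H^1(C_{k_1},G)$ by taking as first component the pull-back of the isogeny $M:J\to J$ along $x\mapsto x-x_0$, and as second component the constant class $\kappa$. Let $\delta:J(k_1)/M\hookrightarrow H^1(k_1,J[M])$ be the Kummer map. Kummer maps commute with corestriction, so for $A\in\Pic(C)$,
$$
\chi(A)=\bigl(\delta(A-(\deg A)x_0),\ (\deg A)\kappa\bigr).
$$
Let $R$ be the image of the homomorphism
$$
\rho:\Gal(\overline\Q/k_1)\longrightarrow\Hom(\Pic(C),G),\qquad \rho(g)(A)=\chi(A)(g).
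$$
If $\chi(A)=0$, then $M$ divides $\deg A$ and $A-(\deg A)x_0\in mJ(k_0)$, so $A\in H_C$. This proves $(i)$. We have $\delta(x)(\tau)=x$ for $x\in J[M]$, so $r=\rho(\tau)$ satisfies $(ii)$.

We now construct $k$. Over $k_1$, the cycle $D_0$ fails to be admissible at only finitely many places $v$. For each of them, choose a finite Galois extension $F_v$ of the completion over which all points of the torsor above $D_0$ are rational. Let $v_0$ be a further finite place, at which $\rho$ is unramified. By weak approximation and Krasner's lemma, there is a finite extension $k_2/k_1$, totally ramified at $v_0$, all of whose completions above each such $v$ contain $F_v$. Then $D_0$ is admissible over $k_2$. Let $k/k_2$ have degree $M$ and be totally ramified above $v_0$. Over $k$ we have $\sigma(D_0)=0$. Moreover $\rho(\Gal(\overline\Q/k))=R$, because $k/k_1$ is totally ramified at $v_0$.

Let $r\in R$. Apply Proposition~\ref{reciprocity} to finitely many generators of $\Lambda$, and let $T$ be the union of the resulting sets. By Chebotarev's theorem there is a prime $\mathfrak p\notin T$ of $k$ with $\rho(\Frob_{\mathfrak p})=r$. By the Chinese remainder theorem there is a $b_0\in k$ with $\mathfrak d_{b_0}=\mathfrak p$ that is as small as required at the finite places of $T$. For suitable $N$, every $b\in b_0+N\OO_k$ has the same two properties. As $k$ has no real place, $(iii)$ follows.
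\end{proof}

We next descend these characters to a torsor over $\Q$, which may ramify along a divisor of $V$.

\begin{prop}
\label{spread}
Let $H\subseteq\Lambda$ have finite index, and let $V^\circ\subseteq V$ be a dense open set. There exist a finite set $Q$ of closed points of $V^\circ$, a finite abelian group $G$, and a homomorphism $\sigma_0:\Lambda\to G$ with $\ker\sigma_0\subseteq H$, with the following property. For every finite set $Z\supseteq Q$ of closed points of $V$, there are a dense affine open set $U\supseteq Z$ and a class $\chi\in H^1(U,G)$ such that:
\begin{enumerate}
\item[$(i)$] every $L\in\Lambda$ is trivial on $U$;
\item[$(ii)$] $\chi$ vanishes at the points of $U(\mathbb R)$ and of $Z\setminus Q$;
\item[$(iii)$] the cycle $\sum_{P\in Q}P$ is admissible, with symbol $\sigma_0$.
\end{enumerate}
\end{prop}

\begin{proof}
First we find finitely many curves $C_j\subseteq V$, each meeting $V^\circ$, such that $\Lambda\to\prod_j\Pic(C_j)$ is injective. If $l=1$, take $V$ itself. Otherwise, let $L_1,\dots,L_s$ be very ample classes generating $\Lambda$. For each $(l-1)$-tuple of them, repetitions allowed, take a general complete intersection curve of that type. If $L$ is trivial on all these curves, then $L\cdot L_1^{l-1}=L^2\cdot L_1^{l-2}=0$. By the Hodge index theorem $L$ is numerically trivial, so it comes from a unitary character of $\pi_1(V(\mathbb C))$. This character is trivial on $\pi_1(C_j(\mathbb C))$, which surjects onto $\pi_1(V(\mathbb C))$ by the Lefschetz theorem. Hence $L$ is trivial.

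All these groups are finitely generated, so $\Lambda\cap\prod_j m\Pic(C_j)\subseteq H$ for some $m$. Apply Proposition~\ref{curves} to each $C_j$, with $H_{C_j}=m\Pic(C_j)$ and any $\phi$. For each $r$, choose one of the resulting divisors $D_b$ lying above $V^\circ$. Now list the points of all these divisors, and the coordinates of their characters. We obtain finitely many points $P_i\in V^\circ(K_i)$ and admissible characters $\psi_i\in H^1(K_i,\Z/M_i)$, with $M_i>2$ and $\mu_{M_i}\subseteq K_i$, such that
$$
\sigma_0=(\psi_i\circ P_i^*)_i:\Lambda\longrightarrow G=\prod_i\Z/M_i
$$
has its kernel in $H$. Let $Q_i$ be the closed point of $V$ below $P_i$, and let $Q$ be the set of the $Q_i$.

Identify $\Z/M_i$ with $\mu_{M_i}$ over $K_i$, so that $\psi_i$ is the Kummer class of some $\beta_i\in K_i^\times$. Let $U\supseteq Z$ be a dense affine open set. Choose a function $h_i$ on $U_{K_i}$ that equals $\beta_i$ at $P_i$ and equals $1$ at all other points above $Z$. After shrinking $U$ around $Z$, each $h_i$ is invertible and $(i)$ holds. Let $\chi_i\in H^1(U,\Z/M_i)$ be the corestriction of the Kummer class of $h_i$ along $U_{K_i}\to U$, and put $\chi=(\chi_i)_i$.

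Corestriction commutes with taking fibres. Since $K_i$ is totally imaginary, $\chi_i$ vanishes at real points. It also vanishes at the points of $Z\setminus\{Q_i\}$, and $\chi_i(Q_i)=\cores_{K_i/\Q(Q_i)}\psi_i$. The last character is admissible, and its composite with $Q_i^*$ is $\psi_i\circ P_i^*$. This gives $(ii)$ and $(iii)$.
\end{proof}

\subsection{The main results}

\begin{thm}
\label{MainA}
Let $H\subseteq\Pic(V)$ have finite index. There is an integer $d_0$ such that, for every multiple $d\geq d_0$ of $\ind(V)$, some generically finite rational map $\phi:V\dashrightarrow\A^l$ of degree $d$ has the following property. With $O(B^{l-1/2}\log B)$ exceptions, or $O(\sqrt B)$ if $l=1$, the fibre $P_t$ of $\phi$ at a point $t\in\Z^l$ with $|t|\leq B$ is a closed point of degree $d$, and
$$
\ker\bigl(P_t^*:\Pic(V)\to\Cl(\OO_{\Q(P_t),S})\bigr)\subseteq H.
$$
\end{thm}

The map $\phi$ is supplied by the following lemma.

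\begin{lem}
\label{moving}
Let $E$ be a smooth affine variety of dimension $j\geq1$ over $\Q$, and let $Z$ be a nonempty finite set of closed points of $E$. There is an $n_0$ such that, for every effective zero-cycle $D$ of degree $n\geq n_0$ supported in $Z$, there exist a generically finite rational map $\phi:E\dashrightarrow\A^j$ of degree $n$ and a morphism $f:\A^j\to\Sym^nE$ with $f(0)=D$ and $f(t)=\phi^{-1}(t)$ for all $t$ in a dense open set.
\end{lem}

\begin{proof}
Let $\overline E$ be a smooth projective compactification of $E$. For large $\nu$, the sheaf $\mathcal I_Z(\nu)$ is globally generated. By Bertini's theorem, $j$ general sections $s_0,\dots,s_{j-1}$ of it cut out a finite reduced scheme containing $Z$. Let $F=\Q(x_1,\dots,x_{j-1})$, and define $C\subseteq\overline E_F$ by the equations $s_i=x_is_0$ for $1\leq i\leq j-1$. This is the generic fibre of the map to $\PP^{j-1}$ obtained by blowing up that finite scheme. So it is smooth of dimension one, with function field $\Q(E)$. It is geometrically connected, being a complete intersection of ample divisors, and it contains $Z_F$. When $j=1$, we simply have $C=\overline E$.

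Let $g$ be the genus of $C$, let $\Sigma$ be the reduced divisor $C\setminus E_F$, and put $n_0=2g+\deg\Sigma$. For $n\geq n_0$, the linear system $|D_F-\Sigma|$ has no base point, so it has a member $\Sigma'$ disjoint from $D_F$. Let $y\in F(C)$ have divisor $D_F-\Sigma-\Sigma'$. Then $y$ has degree $n$, and its fibres above $\A^1_F$ lie in $E_F$. They define a morphism $\A^1_F\to(\Sym^nE)_F$ sending $0$ to $D$.

Embed $\Sym^nE$ in an affine space over $\Q$. The coordinates of this morphism belong to $F[y]$, and their constant terms belong to $\Q$. Let $\Delta\in\Q[x_1,\dots,x_{j-1}]$ be a common denominator of their coefficients. The substitution $y=\Delta x_j$ turns them into elements of $\Q[x_1,\dots,x_j]$. These polynomials define $f$, and we take $\phi=(x_1,\dots,x_{j-1},y/\Delta)$. The equality $f(t)=\phi^{-1}(t)$ holds at the generic point of $\A^j$, hence on a dense open set.
\end{proof}

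\begin{proof}[Proof of Theorem~\ref{MainA}]
Choose closed points $O_1,\dots,O_s$ of $V$ whose degrees have greatest common divisor $\ind(V)$. Apply Proposition~\ref{spread} with $V^\circ=V\setminus\{O_1,\dots,O_s\}$ and $Z=Q\cup\{O_1,\dots,O_s\}$. Every sufficiently large multiple $d$ of $\ind(V)$ is the degree of a cycle
$$
D=\sum_{P\in Q}P+\sum_{i=1}^s n_iO_i,\qquad n_i\geq0.
$$
Each such cycle is admissible with symbol $\sigma_0$, because $\chi(O_i)=0$. The data $U$, $\chi$ and $Z$ do not depend on $d$. So for large $d$, Lemma~\ref{moving} applies to $E=U$ and gives $\phi$ and $f$. Let $N$ be given by Proposition~\ref{periodic}, and replace $\phi$ by $\phi/N$. The fibre of $\phi$ at every integral point of a dense open subset of $\A^l$ is now admissible with symbol $\sigma_0$. We conclude by Theorem~\ref{HIT} and \eqref{kernel}.
\end{proof}

\begin{thm}
\label{MainB}
Let $H\subseteq\Pic(V)$ have finite index, and let $\phi:V\dashrightarrow\A^l$ be generically finite of degree $d\geq2$. For every sufficiently large $n$, infinitely many number fields $k$ of degree $n$ have the following property. Infinitely many extensions of degree $d$ of $k$ occur as residue fields of irreducible fibres $P=\phi^{-1}(t)$, with $t\in\A^l(k)$, such that $\ker P^*\subseteq H$.
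\end{thm}

The proof adapts the smoothing of combs over non-closed fields, due to Koll\'ar \cite{Kol}, which Colliot-Th\'el\`ene \cite{CT} used to construct covers with a prescribed fibre; see also Moret-Bailly \cite{MB}. We use Gabber's form of proper base change \cite{Gab}: if $(A,I)$ is a henselian pair and $Y$ is proper over $A$, then $H^1(Y,G)\to H^1(Y_{A/I},G)$ is bijective.

\begin{proof}
\emph{Step 1: cycles on the base.} Choose a dense affine open set $W\subseteq\A^l$ and an open set $U\subseteq V$ such that $\phi:U\to W$ is finite \'etale. Pick $a_0\in W(\Q)$. Apply Proposition~\ref{spread} with $V^\circ=U\setminus\phi^{-1}(a_0)$ and $Z=\phi^{-1}(Z_0)$, where $Z_0=\phi(Q)\cup\{a_0\}$. After shrinking $W$ around $Z_0$, its conclusions hold on $U=\phi^{-1}(W)$. Every large $n$ is the degree of a cycle
$$
D=\sum_{a\in\phi(Q)}a+ja_0,\qquad j\geq 0,
$$
on $W$, and $\phi^*D$ is admissible with symbol $\sigma_0$.

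Let $\widetilde W\to W$ be a finite \'etale cover such that $\chi$ vanishes on $U\times_W\widetilde W$. Shrinking $W$ again around $Z_0$, we may write $\widetilde W=\{q(s)=0\}\subseteq W\times\A^1$, where $q\in\OO(W)[s]$ is monic and $q(0)$ is invertible. We write $q_a$ for the value of $q$ at $a$. By Bertini's irreducibility theorem, there is a nonzero $u\in\Q^l$ such that, for general $a$, the inverse image in $U$ of the line $z\mapsto a+zu$ is geometrically irreducible.

\smallskip
\emph{Step 2: a comb.} Let $\overline\phi:\overline V\to\PP^l$ be the normalisation of $\PP^l$ in $\Q(V)$, so that $\overline\phi^{-1}(W)=U$. Let $Y$ be the closed subscheme of $(W\times\A^1)\times\PP^1\times\PP^1\times\overline V$ formed by the $((a,\epsilon),s,z,P)$ with
$$
q_a(s)\,z=\epsilon s,\qquad \overline\phi(P)=a+zu.
$$
Here the first equation is homogenised in bidegree $(\deg q,1)$, and the line is extended to $\PP^1\to\PP^l$. The scheme $Y$ is proper over $W\times\A^1$. Its part $Y_0$ above $\epsilon=0$ is the union of two closed subsets,
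$$
Y'=\{z=0\}\simeq U\times\PP^1\qquad\text{and}\qquad Y''=\{q_a(s)=0\},
$$
which meet in $U\times_W\widetilde W$. By the Mayer--Vietoris sequence, some class in $H^1(Y_0,G)$ restricts to $\chi$ on $Y'$ and to $0$ on $Y''$.

Apply Gabber's theorem over the henselisation of $W\times\A^1$ along $\epsilon=0$, and descend to a finite level. We obtain an affine \'etale $E\to W\times\A^1$, which is an isomorphism above $\epsilon=0$, and an extension $\eta\in H^1(Y_E,G)$ of our class. The locus $s=z=0$ in $Y_E$ is $U\times_WE$, which is finite over $E$. On this locus $\eta$ and $\chi$ agree above $\epsilon=0$. By the same theorem, they agree on all of it after refining $E$. We keep only the connected component of $E$ that contains $W\times\{0\}$. It has a rational point, so it is a smooth affine variety.

\smallskip
\emph{Step 3: the smoothed curves.} Let $y$ be a point of $E$ above $(a,\epsilon)$, with $\epsilon\neq0$. Then $Y_y$ is the pull-back of $\overline V$ along the rational curve
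$$
\lambda_y:s\longmapsto a+\frac{\epsilon s}{q_a(s)}\,u.
$$
Let $C_y$ be the smooth completion of the part of $Y_y$ on which $P\in U$. By properness it maps to $V$ and to $Y_y$, so it carries the class $\eta$. The function $s$ has degree $d$ on $C_y$. Its fibre at $0$ is $\phi^{-1}(a)$, and on this fibre $\eta$ equals $\chi$.

Birationally, $C_y$ is the fibre product of two covers of the $z$-line. The first is the inverse image of the line $a+zu$; it is independent of $\epsilon$ and unramified above $0$. The second is $s\mapsto\epsilon s/q_a(s)$; it is unramified above $\infty$ because $q_a$ is separable, and its branch points are proportional to $\epsilon$. For generic $(a,\epsilon)$, both covers are geometrically irreducible and their branch loci are disjoint. Their fibre product is then geometrically irreducible. Hence $C_y$ is geometrically irreducible for all $y$ in a dense open set $E^\circ\subseteq E$ on which $\epsilon\neq0$.

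\smallskip
\emph{Step 4: the field $k$.} View $D$ as a cycle on $W\times\{0\}\subseteq E$, and apply Lemma~\ref{moving} to $E$ and $Z_0$, with $n$ large. Compose the resulting morphism with projection to $W$ and with pull-back by $\phi$:
$$
\A^{l+1}\longrightarrow\Sym^nE\longrightarrow\Sym^nW\longrightarrow\Sym^{nd}U.
$$
The composite sends $0$ to $\phi^*D$. Proposition~\ref{periodic} and Theorem~\ref{HIT} now give closed points $y\in E^\circ$ of degree $n$, with infinitely many different residue fields $k$, having the following property. If $a\in W(k)$ is the image of $y$, then the push-forward to $U$ of the cycle $\phi^{-1}(a)$ on $U_k$ is admissible with symbol $\sigma_0$. Consequently the fibre $s^*0$ on the $k$-curve $C_y$ is admissible for $\eta$, with symbol $\sigma_0$.

\smallskip
\emph{Step 5: moving along the curve.} Apply Proposition~\ref{reciprocity} to $C_y$, $\eta$, $s$ and finitely many generators $L$ of $\Lambda$. Take a sufficiently divisible $N\geq 1$, and put
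$$
b=\frac{Nt}{N^2t+1},\qquad t=1,2,3,\dots
$$
Then $b$ is small at the required finite places, and $0<b<1/N$. The ideal $\mathfrak d_b$ has the totally positive generator $N^2t+1\equiv1\pmod N$, so it is killed by the finitely many characters $\eta(L)$. Thus $s^*b$ is admissible with symbol $\sigma_0$. Since $t$ is a fractional linear function of $b$, Theorem~\ref{HIT} applies. For almost all $t$, the fibre $s^*b$ is a closed point of degree $d$ over $k$, identified with $\phi^{-1}(\lambda_y(b))$, and infinitely many residue fields occur. We conclude by \eqref{kernel}.
\end{proof}

\subsection{Corollaries}

Theorems~\ref{introA} and \ref{introB} follow from Theorems~\ref{MainA} and \ref{MainB} by taking $H$ torsion-free. Other choices of $H$ let the line bundles of infinite order contribute.

\begin{cor}
Let $m>1$. The points in Theorems~\ref{introA} and \ref{introB} can be chosen, with thresholds depending also on $m$, so that in addition
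$$
\rk_m P^*(\Pic(V))=\rk_m\Pic(V)_{\tors}+\rk\Pic(V).
$$
\end{cor}

\begin{proof}
Take $H$ torsion-free and contained in $m\Lambda$. The finite group $I=P^*(\Lambda)$ then satisfies $I/mI\simeq\Lambda/m\Lambda$, and $\rk_mI=\rk_m(I/mI)$.
\end{proof}

For a curve, if we do not prescribe the degree of $k$, a whole arithmetic progression of fibres of the given map works.

\begin{cor}
Let $V$ be a curve and $\phi:V\to\PP^1$ a finite morphism. There exist a number field $k$, an element $b_0\in k$ and an integer $N\geq1$ such that $P^*$ is injective on $\Pic(V)_{\tors}$ whenever $b\in b_0+N\OO_k$ and the fibre $P=\phi^{-1}(b)$ is irreducible over $k$.
\end{cor}

\begin{proof}
Combine parts $(ii)$ and $(iii)$ of Proposition~\ref{curves} with \eqref{kernel}.
\end{proof}

\section{Applications}

\subsection{Curves}

We first count the fields by discriminant.

\begin{cor}
Let $V$ be a curve of genus $g$, and let $d$ be a sufficiently large multiple of $\ind(V)$. There are $\gg B^{1/(2g+2d-2)}/\log B$ number fields $K=\Q(P)$ of degree $d$, with discriminant $|d_K|\leq B$, such that $P^*$ is injective on $\Pic(V)_{\tors}$.
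\end{cor}

\begin{proof}
Take $\phi$ from Theorem~\ref{MainA}, with $H$ torsion-free. By Dvornicich and Zannier \cite{DZ} (see \cite[Theorem~2.2]{GL}), the fibres at $t=1,\dots,n$ give $\gg n/\log n$ different fields, and we discard only $O(\sqrt n)$ of these fibres. The integral closure of $\Q[\phi]$ in $\Q(V)$ has a basis that is integral over $\Z[\phi]$. By the Riemann--Hurwitz formula, the discriminant of this basis is a polynomial of degree at most $2g+2d-2$. Specialising the basis gives $|d_{\Q(P_t)}|\ll t^{2g+2d-2}$.
\end{proof}

Abelian covers that are already defined over $\Q$ give results for a prescribed map, with no change of the base field. Dallaporta's use of genus theory for quadratic orders \cite{Dal} is close in spirit to the case $G=\Z/2$.

\begin{cor}
\label{overQ}
Let $V$ be a curve, and let $\phi:V\to\PP^1$ have degree $d\geq2$ and be totally ramified at $x_0\in V(\Q)$. Let $\chi\in H^1(V,G)$ satisfy $\chi(x_0)=0$, and let $\tau\in\Gal(\overline\Q/\Q)$. Then infinitely many fields of degree $d$ occur as residue fields of fibres $P=\phi^{-1}(b)$, with $b\in\PP^1(\Q)$, such that
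$$
\ker P^*\subseteq\{L\in\Pic(V):\chi(L)(\tau)=0\}.
$$
\end{cor}

\begin{proof}
We may assume that $\phi(x_0)=0$. Then $D_0=dx_0$ is admissible with symbol $0$. Take $N$ sufficiently divisible, so that in particular all the characters $\chi(L)$ factor through $\Gal(\Q(\mu_N)/\Q)$. Let $c\geq1$ be an integer such that $\tau$ acts on $\mu_N$ as the $c$-th power. For $t\geq1$ prime to $c$, the number $b=Nt/(N^2t+c)$ has denominator $N^2t+c\equiv c\pmod N$. Proposition~\ref{reciprocity} gives $\sigma(D_b)(L)=\chi(L)(\tau)$ for all $L$. Now apply Theorem~\ref{HIT} and \eqref{kernel}.
\end{proof}

\begin{cor}
Let $p$ be a prime such that $V=X_0(p)$ has genus $g\geq1$. The conclusion of Theorem~\ref{introA} holds for every $d\geq g+1$.
\end{cor}

\begin{proof}
Let $n$ be the numerator of $(p-1)/12$. By Mazur \cite{Maz}, $\Pic(V)_{\tors}$ is cyclic of order $n$, generated by the difference $L$ of the two cusps. The Shimura cover, which is the maximal \'etale subcover of $X_1(p)\to X_0(p)$, defines a class $\chi\in H^1(V,\Z/n)$ \cite[II.2]{Maz}. The points of $X_1(p)$ above one cusp $x_0$ are rational. Above the other cusp there is a single closed point, with residue field $\Q(\mu_p)^+$. Hence $\chi(x_0)=0$, and $\chi(L)(\tau)$ has order $n$ for some $\tau$. By Ogg \cite{Ogg}, the cusps are not Weierstrass points. So for each $d\geq g+1$ there is a function with polar divisor $dx_0$, and Corollary~\ref{overQ} applies.
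\end{proof}

For these curves the torsion is cyclic, so \eqref{GLbound} gives nothing when $d\geq3$.

\subsection{Line bundles on arithmetic varieties}

Agboola and Pappas \cite{AP} asked whether a nontrivial line bundle on an arithmetic variety has a nontrivial pull-back along some integral point. Theorem~\ref{MainA} gives such points in prescribed degrees; compare \cite[Corollary~3.8]{GL}.

\begin{cor}
Let $\mathcal X$ be proper and flat over $\Z$, with generic fibre a smooth projective variety $V$ of positive dimension. Let $\mathcal L_1,\dots,\mathcal L_r$ be line bundles on $\mathcal X$ that are nontrivial on $V$. For every sufficiently large multiple $d$ of $\ind(V)$, the closed points $P$ of degree $d$ such that all the $P^*\mathcal L_i$ are nontrivial in $\Cl(\Q(P))$ are Zariski dense in $V$.
\end{cor}

\begin{proof}
Choose $S$ such that $\mathcal X$ is smooth and projective over $\Z_S$. Apply Theorem~\ref{MainA} to a subgroup $H$ of finite index containing none of the $\mathcal L_i|_V$. The non-exceptional $t$ are Zariski dense in $\A^l$.
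\end{proof}

\subsection{The remaining degrees}
\label{remaining}

Two features of Theorem~\ref{MainA} cannot be removed.

\begin{rmq}
The map $\phi$ has to be chosen. Let $V$ be the curve $y^2=x^{2m}+4$, let $S$ be the set of primes dividing $2m$, and let $\phi=x$. The difference of the two points at infinity has order $m$, by the proof of \cite[Lemma~3.3]{GL}. It is killed by $P_t^*$ for every integer $t$, because $P_t$ does not meet the sections at infinity.
\end{rmq}

\begin{rmq}
For general $H$, a threshold $d_0$ is needed even among the degrees of maps to $\A^l$. The curve $X_1(13)$ has genus two, and its Jacobian has exactly $19$ rational points \cite{MT}. So all but finitely many of its quadratic points are fibres of the hyperelliptic map above rational points. For these fibres $P^*$ kills the canonical class, which comes from $\PP^1$.
\end{rmq}

The last obstruction involves a class of infinite order. For torsion classes we know of none, and we have not been able to settle the following.

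\begin{question}
Can one always take $k=\Q$ in Theorem~\ref{introB}?
\end{question}

A positive answer would have strong consequences. For distinct rational numbers $a_i$, $b_i$, the Picard group of the curve $y^m=\prod_{i=1}^d(x-a_i)/(x-b_i)$ contains $(\Z/m)^{2d-2}$ (compare \cite[\S2]{GG}), and $y$ has degree $d$. One would therefore obtain, for all $m,d>1$, infinitely many fields of degree $d$ whose class group has $m$-rank at least $2d-2$. Nakano's general bound, recalled in \cite{GLsurvey}, is $\lfloor d/2\rfloor+1$.

\end{document}
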